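\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of well-posedness for a kinetic granular media equation by convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agueh and Carlier rewrote the one-dimensional kinetic equation of granular media with quadratic potential as a gradient flow on a product of Wasserstein spaces, and proved that this flow exists globally and is a contraction. We give a short, self-contained proof of their result. We take the sign of the relative position of two particles as the unknown. Existence then reduces to minimizing one convex function on a bounded subset of $L^2$, and the contraction follows by differentiating quantile functions.
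\end{abstract}

\textbf{Keywords:} granular media, Wasserstein gradient flows, Brezis--Ekeland--Nayroles principle, quantile functions.

\medskip

\textbf{AMS Subject Classifications:} 35Q70, 35D30, 49Q22.

\section{Introduction}

In the kinetic description of granular media due to Benedetto, Caglioti and Pulvirenti \cite{bcp}, the density $f_t(x,v)$ of particles in phase space obeys
\begin{equation}\label{kin}
\partial_t f+v\cdot\nabla_x f=\mathrm{div}_v\big(f\,(\nabla W\star_v f)\big),
\end{equation}
where the convex potential $W$ models inelastic collisions. For $W(v)=|v|^3/3$ on the line, classical solutions were constructed in \cite{bcp}, locally in time in general and globally for small data. Local existence for other potentials and dimensions is proved in \cite{agueh}, and a priori bounds are given in \cite{aci}. The right-hand side of \eqref{kin} is quadratic in $f$ and local in $x$, so it has no obvious meaning once mass concentrates.

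Agueh and Carlier \cite{ac} overcame this obstacle in dimension one for $W(v)=v^2/2$. They used a first integral to turn \eqref{kin} into a family of continuity equations indexed by a label $a$, and identified this family as the gradient flow of a convex energy $J$. Their main result \cite[Theorems 4.5 and 5.1]{ac} says that the flow exists for all times, provides measure solutions, and contracts the natural Wasserstein distance. They construct it by the Jordan--Kinderlehrer--Otto scheme. This requires support and compactness estimates, a discrete Euler--Lagrange equation, and a three-step approximation argument to pass to the limit in the subdifferential. The contraction relies on the differential calculus of \cite{ags}.

Two other approaches to flows of this kind are available. Peszek and Poyato \cite{pp} extended the theory of \cite{ags} to measures carrying a frozen label. Alternatively, one can lift the problem to a Hilbert space and apply the generation theorem for maximal monotone operators \cite{brezis}. This is done with quantile functions for the kernels $\pm|x|$ in \cite{bcdp} (one species) and \cite{cdefs} (two species), and in great generality by Cavagnari, Savar\'e and Sodini \cite{css2}. Both approaches obtain existence from an abstract theory of nonlinear semigroups.

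Our aim is to prove the result of \cite{ac}, with the same definitions and hypotheses, without any such theory. Formally, the particles follow the equation
\[
\dot X_t(\omega)=a(\omega)-\frac12-\frac12\int\sign\big(X_t(\omega)-X_t(\omega')\big)\dd P(\omega').
\]
We replace the sign by an arbitrary antisymmetric kernel $\sigma_t(\omega,\omega')$ with values in $[-1,1]$, so that $X$ is an explicit affine function of $\sigma$. We then measure by how much $\sigma$ fails to be the sign of $X(\omega)-X(\omega')$. This defect is a convex function of $\sigma$, and it is small for the explicit Euler scheme. It therefore has a zero, which is the solution. There is no approximating sequence whose limit has to be identified, and the kernel itself proves the subdifferential inequality for all transport plans at once. Apart from basic measure theory, we use three textbook facts:
\begin{itemize}
\item a continuous convex function attains its minimum on a nonempty closed bounded convex subset of a Hilbert space;
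\item a Lipschitz curve in a Hilbert space is differentiable almost everywhere;
\item on the line, $W_2$ is the $L^2$ distance between quantile functions \cite[Theorem 2.18]{villani}.
\end{itemize}

The ingredients have a history. Antisymmetric selections of the sign are used by Andreu, Maz\'on, Rossi and Toledo \cite{amrt} to define the nonlocal total variation flow. Our defect is a form of the functional of Brezis--Ekeland \cite{be} and Nayroles \cite{nay}; see \cite{gt,stef} for its use in existence proofs and for its time discretization, and \cite{afss} for a recent metric version. The explicit Euler scheme for dissipative evolutions of measures is studied in \cite{css1}. The passage from particles to a velocity field is the barycentric projection of \cite{ags,css2}. That quantiles move with the velocity field is also known (see for instance \cite{ns,bj}), and we prove the version we need. What we contribute is the combination of these ideas into a direct proof.

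The plan is as follows. Section \ref{sec-int} recalls the reformulation of \cite{ac}. Section \ref{sec-gf} defines gradient flows and proves the one identity on which the argument rests. Existence is proved in section \ref{sec-ex}, and the contraction in section \ref{sec-un}, which ends with two remarks.

\section{The first integral and measure solutions}\label{sec-int}

The material of this section comes from \cite{ac} and only serves to set up the problem. Let $\rho=\int f\dd v$, $j=\int vf\dd v$ and $G_t(x)=\rho_t((-\infty,x])$. In dimension one with $W(v)=v^2/2$, a classical solution satisfies $\partial_xG=\rho$ and $\partial_tG=-j$, so its characteristics obey
\[
\ddot X=j_t(X)-\rho_t(X)\dot X=-\frac{\mathrm d}{\mathrm dt}G_t(X).
\]
Thus each particle keeps its \emph{label} $a=\dot X+G_t(X)$ and moves with velocity $a-G_t(X)$.

Let $f_0$ be a probability measure on $\R^2$ such that
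\begin{equation}\label{hyp}
\mathrm{Supp}(f_0)\subset[-R_x,R_x]\times[-R_v,R_v]\quad\text{and}\quad\rho_0\text{ has no atoms}.
\end{equation}
The labels then lie in $A:=[-R_v,R_v+1]$, and we set $L:=R_v+1$. The image of $f_0$ under $(x,v)\mapsto(v+G_0(x),x)$ is written as $\mathrm d\nu_0^a(x)\dd\mu(a)$, where $\mu$ is a fixed $\sigma$-finite measure on $A$. The masses $h(a):=\nu_0^a(\R)$ satisfy $\int_Ah\dd\mu=1$.

A \emph{measure solution} on $[0,T]$ is a family of measures $\nu_t^a$ of mass $h(a)$ and finite second moment, starting from $\nu_0^a$, together with a velocity $v_t^a(x)$, such that
\begin{equation}\label{cont}
\partial_t\nu^a_t+\partial_x(v^a_t\nu^a_t)=0
\end{equation}
in the sense of distributions for $\mu$-a.e.\ $a$, and
\begin{equation}\label{incl}
a-G_t(x)\le v_t^a(x)\le a-G_t^-(x)\qquad \mathrm d\nu_t^a(x)\dd\mu(a)\dd t\text{-a.e.}
\end{equation}
Here $G_t(x)=\rho_t((-\infty,x])$ and $G_t^-(x)=\rho_t((-\infty,x))$, with $\rho_t=\int_A\nu_t^a\dd\mu(a)$. All families of measures and all velocities are understood to be jointly measurable in their variables, and we use Borel representatives.

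\section{The gradient flow structure}\label{sec-gf}

\subsection{Setting and definitions}

Let $\XX_R$ be the set of families $\bn=(\nu^a)_{a\in A}$ of nonnegative measures on $[-R,R]$ with $\nu^a(\R)=h(a)$, identified when they agree $\mu$-a.e. We write $\bn\otimes\mu$ for the probability measure $\mathrm d\nu^a(x)\dd\mu(a)$ on $A\times\R$, and $\rho$ for its $x$-marginal. The distance and the energy are
\begin{gather*}
d^2(\bn,\bt)=\int_AW_2^2(\nu^a,\theta^a)\dd\mu(a),\\
J(\bn)=\frac14\iint|x-x'|\dd\rho(x)\dd\rho(x')+\int\Big(\frac12-a\Big)x\dd(\bn\otimes\mu).
\end{gather*}
Here $W_2^2(\nu^a,\theta^a)$ is the least value of $\int|y-z|^2\dd\gamma^a$ over the plans $\gamma^a$, that is, the nonnegative measures on $\R^2$ with marginals $\nu^a$ and $\theta^a$. We denote by $\Pi(\bn,\bt)$ the set of families $\bg=(\gamma^a)_{a\in A}$ of such plans, optimal or not. The next two definitions are those of \cite{ac}.

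\begin{defi}
For $\bn\in\XX_R$, the subdifferential $\partial J(\bn)$ is the set of $w\in L^1(\bn\otimes\mu)$ such that
\begin{equation}\label{sub}
J(\bt)-J(\bn)\ge\int w^a(y)(z-y)\dd\gamma^a(y,z)\dd\mu(a)
\end{equation}
for all $R'>0$, $\bt\in\XX_{R'}$ and $\bg\in\Pi(\bn,\bt)$.
\end{defi}

\begin{defi}
A gradient flow of $J$ on $[0,T]$ is a $d$-Lipschitz curve $t\mapsto\bn_t$ in some $\XX_R$, together with a velocity $v$, such that \eqref{cont} holds in the sense of distributions for $\mu$-a.e.\ $a$, and $-v_t\in\partial J(\bn_t)$ for a.e.\ $t$.
\end{defi}

\subsection{Kernels and the subdifferential}

Let $(\Omega,P)$ be a probability space with a measurable label $a:\Omega\to A$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(P)$. In double integrals, $Z$ and $Z'$ stand for $Z(\omega)$ and $Z(\omega')$. The function
\[
\EE(Z):=\frac14\iint|Z-Z'|\dd P\dd P+\int\Big(\frac12-a\Big)Z\dd P
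\]
is convex and continuous on $L^2(P)$, and $\EE(Z)=J(\bn)$ whenever $(a,Z)$ has law $\bn\otimes\mu$.

A \emph{kernel} is a measurable $\sigma:\Omega^2\to[-1,1]$ with $\sigma(\omega',\omega)=-\sigma(\omega,\omega')$. We associate with it the function
\[
w_\sigma(\omega):=\frac12-a(\omega)+\frac12\int\sigma(\omega,\omega')\dd P(\omega'),\qquad\text{so that }|w_\sigma|\le L.
\]
We say that $\sigma$ \emph{calibrates} $Y\in L^2(P)$ if $(Y-Y')\sigma=|Y-Y'|$ a.e. For instance, $\sign(Y-Y')$ calibrates $Y$, with the convention $\sign0=0$.

\begin{lem}\label{key}
For every kernel $\sigma$ and every $Z\in L^2(P)$,
\begin{equation}\label{id}
\EE(Z)-\langle w_\sigma,Z\rangle=\frac14\iint\big(|Z-Z'|-(Z-Z')\sigma\big)\dd P\dd P\ge0.
\end{equation}
In particular, if $\sigma$ calibrates $Y$, then $\EE(Z)-\EE(Y)\ge\langle w_\sigma,Z-Y\rangle$.
\end{lem}

\begin{proof}
By antisymmetry $\iint Z\sigma=\frac12\iint(Z-Z')\sigma$, which gives \eqref{id}. If $\sigma$ calibrates $Y$, then \eqref{id} also gives $\EE(Y)=\langle w_\sigma,Y\rangle$, and we subtract.
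\end{proof}

\begin{prop}\label{subdiff}
Let $\bn\in\XX_R$ and $(\Omega,P)=(A\times\R,\bn\otimes\mu)$.
\begin{enumerate}
\item If a kernel $\sigma$ calibrates the coordinate $x$, then $w_\sigma\in\partial J(\bn)$.
\item Every $w\in\partial J(\bn)$ satisfies $G^-(x)-a\le w^a(x)\le G(x)-a$ $P$-a.e., where $G(x)=\rho((-\infty,x])$ and $G^-(x)=\rho((-\infty,x))$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Given $\bg\in\Pi(\bn,\bt)$, equip the space of triples $(a,y,z)$ with the probability $\mathrm d\gamma^a(y,z)\dd\mu(a)$. Regard $\sigma$ as a kernel on this space which does not depend on $z,z'$. It calibrates $y$, and $w_\sigma$ is unchanged. Lemma \ref{key} with $Y=y$ and $Z=z$ is then exactly \eqref{sub}.

2. Let $E\subset\Omega$ be a Borel set, $\xi=\pm\mathbf 1_E$ and $\eps>0$. Put $Z=x+\eps\xi$ and $\sigma=\sign(Z-Z')$. Apply \eqref{sub} to the plans induced by $Z$, and then Lemma \ref{key} with the roles of the two functions exchanged:
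\[
\eps\int w\,\xi\dd P\le\EE(Z)-\EE(x)\le\eps\int w_\sigma\,\xi\dd P.
\]
Since $\sigma=1$ when $x'<x-\eps$ and $\sigma=-1$ when $x'>x+\eps$, we have $G^-(x-\eps)\le w_\sigma+a\le G(x+\eps)$. The two choices of $\xi$ therefore give
\[
\int_EG^-(x-\eps)\dd P\le\int_E(w+a)\dd P\le\int_EG(x+\eps)\dd P.
\]
We let $\eps\downarrow0$ and recall that $E$ is arbitrary.
\end{proof}

By the second statement (which is \cite[Proposition 3.7]{ac}), every gradient flow satisfies \eqref{incl}. Hence it is a measure solution, and $|v|\le L$.

\section{Existence by convex minimization}\label{sec-ex}

Fix $T>0$ and any $\bn_0\in\XX_{R_x}$. In this section $\Omega=A\times[-R_x,R_x]$, $P=\bn_0\otimes\mu$ and $X_0(a,x)=x$.

\subsection{The minimization problem}

Let $\lambda=\mathrm dt\otimes P\otimes P$ on $[0,T]\times\Omega^2$, and let $\KK\subset L^2(\lambda)$ be the set of time-dependent kernels $\sigma=(\sigma_t)$. This set is closed, bounded and convex. For $\sigma\in\KK$, define the trajectories and the defect by
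\begin{gather}
X_t:=X_0-\int_0^tw_{\sigma_s}\dd s,\label{traj}\\
D(\sigma):=\frac14\int\big(|X_t-X_t'|-(X_t-X_t')\sigma_t\big)\dd\lambda\ge0.\notag
\end{gather}
Every trajectory $t\mapsto X_t(\omega)$ is $L$-Lipschitz.

\begin{lem}\label{zero}
There is $\sigma\in\KK$ such that $\sigma_t$ calibrates $X_t$ for a.e.\ $t$.
\end{lem}

\begin{proof}
We must find a zero of $D$. By \eqref{id}, and because $w_{\sigma_t}=-\dot X_t$,
\[
D(\sigma)=\int_0^T\EE(X_t)\dd t+\frac12\|X_T\|^2-\frac12\|X_0\|^2.
\]
The maps $\sigma\mapsto X_t\in L^2(P)$ are affine and Lipschitz, uniformly in $t$. So $D$ is convex and continuous, and it attains its minimum on $\KK$.

To see that the minimum is $0$, let $\tau=T/N$ and define, successively for $k=0,\dots,N-1$,
\begin{equation}\label{euler}
\sigma_t:=\sign(X_{k\tau}-X_{k\tau}')\qquad\text{for }k\tau\le t<(k+1)\tau.
\end{equation}
This makes sense because $X_{k\tau}$ depends only on the values of $\sigma$ before time $k\tau$. The function $r\mapsto|r|-r\sigma_t$ is $2$-Lipschitz and vanishes at $r=X_{k\tau}-X'_{k\tau}$, a number within $2L\tau$ of $X_t-X_t'$. Hence $D(\sigma)\le LT\tau$, and $N$ is arbitrary.
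\end{proof}

\subsection{From trajectories to measures}

\begin{thm}\label{exist}
For every $\bn_0\in\XX_{R_x}$ and $T>0$, there is a gradient flow of $J$ on $[0,T]$ starting from $\bn_0$, with values in $\XX_{R_x+LT}$. In particular, under \eqref{hyp}, the system \eqref{cont}--\eqref{incl} has a measure solution on $[0,T]$.
\end{thm}

\begin{proof}
Take $\sigma$ and $X$ from Lemma \ref{zero} and set $\nu_t^a:=X_t(a,\cdot)_\#\nu_0^a$, so that $m_t:=\bn_t\otimes\mu$ is the law of $(a,X_t)$. Since the trajectories are $L$-Lipschitz, $\bn_t\in\XX_{R_x+LT}$ and $d(\bn_t,\bn_s)\le\|X_t-X_s\|\le L|t-s|$.

The map $\Phi(t,\omega,\omega'):=(t,a,X_t,a',X_t')$ sends $\lambda$ to $\mathrm dm_t\dd m_t\dd t$. Let $\bar\sigma$ be the density of $\Phi_\#(\sigma\lambda)$ with respect to $\Phi_\#\lambda$. Then, almost everywhere:
\begin{itemize}
\item $|\bar\sigma|\le1$, because $|\sigma|\le1$;
\item $\bar\sigma$ is antisymmetric, because $\Phi$ commutes with the exchange of the two particles;
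\item $\bar\sigma=\pm1$ where $\pm(x-x')>0$, because $\sigma=\pm1$ where $\pm(X_t-X'_t)>0$.
\end{itemize}
So for a.e.\ $t$, $\bar\sigma_t$ is a kernel on $(A\times\R,m_t)$ which calibrates $x$. By Proposition \ref{subdiff}, the velocity
\[
v_t^a(x):=a-\frac12-\frac12\int\bar\sigma_t(a,x,a',x')\dd m_t(a',x')
\]
satisfies $-v_t\in\partial J(\bn_t)$.

It remains to check \eqref{cont}. By \eqref{traj} and the definition of $\bar\sigma$, every bounded Borel function $g$ satisfies
\[
\int_0^T\!\!\int g(t,a,X_t)\,\dot X_t\dd P\dd t=\int_0^T\!\!\int g\,v_t\dd m_t\dd t.
\]
Let $\psi\in C(A)$ and $\phi\in C_c^1([0,T]\times\R)$. Differentiating $\psi(a)\phi(t,X_t)$ along trajectories and taking $g=\psi\,\partial_x\phi$, we obtain
\[
\int\psi\,\phi(T,\cdot)\dd m_T-\int\psi\,\phi(0,\cdot)\dd m_0=\int_0^T\!\!\int\psi\,(\partial_t\phi+v_t\,\partial_x\phi)\dd m_t\dd t.
\]
As $\psi$ is arbitrary and $\phi$ may be restricted to a countable dense set, \eqref{cont} holds for $\mu$-a.e.\ $a$, with initial datum $\nu_0^a$.
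\end{proof}

\section{Uniqueness and concluding remarks}\label{sec-un}

\subsection{Contraction}

We now take $\Omega=A\times(0,1)$ with $\mathrm dP=h(a)\dd\mu(a)\dd s$. The quantile function of $\bn\in\XX_R$ is
\[
Q_\bn(a,s):=\inf\{x:\ \nu^a((-\infty,x])\ge s\,h(a)\}.
\]
It is nondecreasing in $s$, and it is measurable because $\{Q_\bn\le x\}=\{s\,h(a)\le\nu^a((-\infty,x])\}$. The pair $(a,Q_\bn)$ has law $\bn\otimes\mu$. The one-dimensional formula for $W_2$, integrated in $a$, reads
\begin{equation}\label{iso}
d(\bn,\bt)=\|Q_\bn-Q_\bt\|.
\end{equation}

\begin{lem}\label{quant}
Let $t\mapsto\bn_t\in\XX_R$ be $d$-Lipschitz and solve \eqref{cont} with a bounded velocity $v$. Then $Q_t:=Q_{\bn_t}$ satisfies $\dot Q_t=v_t^a(Q_t)$ in $L^2(P)$ for a.e.\ $t$.
\end{lem}

\begin{proof}
By \eqref{iso}, $Q$ is a Lipschitz curve in $L^2(P)$, so $\dot Q_t$ exists for a.e.\ $t$. Put $g:=\dot Q_t-v_t^a(Q_t)$. We compute the time derivative of
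\[
\int a^kQ_t^{l+1}\dd P=\int a^kx^{l+1}\dd(\bn_t\otimes\mu)
\]
by the chain rule on the left and by \eqref{cont} on the right. For a.e.\ $t$, this gives $\int a^kQ_t^l\,g\dd P=0$ for all integers $k,l\ge0$. Fix such a $t\in(0,T)$. Polynomials are dense in $C(A)$ and in $C([-R,R])$. Hence, for $h\mu$-a.e.\ $a$, writing $q=Q_t(a,\cdot)$,
\begin{equation}\label{orth}
\int_{\{q\in B\}}g(a,s)\dd s=0\qquad\text{for every Borel set }B\subset\R.
\end{equation}

Choose $\eps_n\downarrow0$ such that $(Q_{t+\eps_n}-Q_t)/\eps_n$ and $(Q_t-Q_{t-\eps_n})/\eps_n$ both converge $P$-a.e.\ to $\dot Q_t$. On an interval where $q$ is constant, the first quotient is nondecreasing in $s$ and the second is nonincreasing. So, for $h\mu$-a.e.\ $a$, the function $\dot Q_t(a,\cdot)$ is a.e.\ constant on each level set of $q$. The same is then true of $g(a,\cdot)$, and by \eqref{orth} $g(a,\cdot)$ vanishes a.e.\ on each level set.

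Finally, any interval $(0,r)$ with $r<1$ is the union of $\{q<q(r)\}$ and a part of the level set $\{q=q(r)\}$. Using \eqref{orth} once more, we get $\int_0^rg(a,s)\dd s=0$ for all $r$, so $g=0$.
\end{proof}

\begin{thm}\label{contr}
Any two gradient flows $\bn_t$ and $\bt_t$ of $J$ on $[0,T]$ satisfy
\[
d(\bn_t,\bt_t)\le d(\bn_0,\bt_0)\qquad\text{for all }t\in[0,T].
\]
In particular, a gradient flow is determined by its initial datum.
\end{thm}

\begin{proof}
Let $Q_t$ and $\tilde Q_t$ be the two quantile functions. The velocities are bounded by Proposition \ref{subdiff}, so Lemma \ref{quant} applies to both flows. Let $\gamma^a$ be the image of $h(a)\dd s$ under $(Q_t(a,\cdot),\tilde Q_t(a,\cdot))$. Inequality \eqref{sub} for these plans and for their transposes gives, for a.e.\ $t$,
\[
J(\bt_t)-J(\bn_t)\ge\langle\dot Q_t,Q_t-\tilde Q_t\rangle,\qquad
J(\bn_t)-J(\bt_t)\ge\langle\dot{\tilde Q}_t,\tilde Q_t-Q_t\rangle.
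\]
Adding them yields $\frac{\mathrm d}{\mathrm dt}\|Q_t-\tilde Q_t\|^2\le0$, and we conclude by \eqref{iso}.
\end{proof}

The flows given by Theorem \ref{exist} for different $T$ therefore extend one another. They define a unique gradient flow on $\R_+$, and the contraction holds for all $t\ge0$.

\subsection{Concluding remarks}

\subsection*{An error bound}

As usual with Brezis--Ekeland--Nayroles functionals, the defect controls the distance to the solution. In the notation of section \ref{sec-ex}, let $\sigma\in\KK$ be arbitrary and let $\sigma^*$ be a zero of $D$, with respective trajectories $X$ and $X^*$. By Lemma \ref{key}, for a.e.\ $t$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|X_t-X_t^*\|^2=\langle w_{\sigma_t^*}-w_{\sigma_t},X_t-X_t^*\rangle\le\EE(X_t)-\langle w_{\sigma_t},X_t\rangle.
\]
Hence $\|X_t-X_t^*\|^2\le2D(\sigma)$ on $[0,T]$. In particular, the measures produced by the explicit scheme \eqref{euler} stay within distance $\sqrt{2LT\tau}$ of the gradient flow. Rates of this order for general dissipative evolutions are obtained in \cite{css1}.

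\subsection*{Data with finite second moment}

The extension to data which are not compactly supported in $x$ is left open in \cite{ac}, and it needs no new argument here. Keep $A$ bounded, replace the spaces $\XX_R$ by the space of families with $\int x^2\dd(\bn\otimes\mu)<\infty$, and take $w\in L^2(\bn\otimes\mu)$ in \eqref{sub}. The proofs in sections \ref{sec-gf} and \ref{sec-ex} only need $X_0\in L^2(P)$. In Lemma \ref{quant}, replace the powers of $x$ by $\cos(\kappa x)$ and $\sin(\kappa x)$ with $\kappa$ rational. These functions also determine finite signed measures, and a cutoff shows that they are admissible in \eqref{cont}, since $v$ is bounded. Existence and contraction follow as before.

\end{document}
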